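# A short proof that $(\aleph_n,\aleph_0)$ may fail $\aleph_0$-compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that the pairs $(\aleph_n,\aleph_0)$, $n\ge2$, can fail to be countably compact. We give a short proof that treats all $n\ge 2$ at once. Over a model of CH, a simple ccc forcing adds an increasing $\omega_2$-sequence in $\ell_\infty/c_0$, but none in $\mathbb R^\omega$ under eventual dominance. Compactness would supply an infinitesimal, and taking standard parts would turn the first kind of sequence into the second.

## 1. Introduction

Fix a unary predicate $P$. A *$(\lambda,\mu)$-model* is a structure of size $\lambda$ in which $P$ has size $\mu$. The pair $(\lambda,\mu)$ is *$\aleph_0$-compact* if a countable first-order theory has a $(\lambda,\mu)$-model whenever each of its finite subsets has one.

**Known results.** The pair $(\aleph_1,\aleph_0)$ is $\aleph_0$-compact by work of Vaught. If $V=L$, so is every $(\aleph_n,\aleph_0)$, by work of Jensen. See [7, §0] for the history.

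Shelah [7] proved that, for $n\ge4$, it is consistent that $2^{\aleph_0}\ge\aleph_n$ and $(\aleph_n,\aleph_0)$ is not $\aleph_0$-compact. His forcing is ccc and can make the continuum any $\chi=\chi^{\aleph_0}\ge\aleph_n$. In [7, §4] he extends the result to $n=2,3$ by describing a series of changes to the proof. The first argument assumes GCH below $\aleph_n$ in the ground model, and the partition lemma of the second assumes $2^{\aleph_0}<\aleph_n$. I know of no other proof.

We prove all of these cases together.

**Theorem.** *Let $2\le k<\omega$, and suppose that $2^{\aleph_0}<\aleph_k\le\chi=\chi^{\aleph_0}$. There is a ccc forcing of size $\chi$ which forces that $2^{\aleph_0}=\chi$ and that $(\aleph_n,\aleph_0)$ fails to be $\aleph_0$-compact for every $n$ with $k\le n<\omega$.*

For example, start from GCH and take $k=2$ and $\chi=\aleph_{\omega+1}$. Then Shelah's conclusion holds for all $n\ge2$ in one model.

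**What is new.** The new step is to reduce incompactness to the difference between two kinds of increasing sequences (Proposition 1). The proof in [7] uses identities of colourings, graphs of large girth, closure operators on $\omega_n$, an infinite product of inductively generated ("historic") forcings, and the Erdős–Rado theorem. None of these is needed here, and $n=2$ requires no extra work. The incompact theory is one explicit sentence together with the axioms for an infinitesimal. As a by-product, the sentences true in all $(\aleph_n,\aleph_0)$-models need not form a recursively enumerable set (Corollary 5).

**Sources of the method.** Forcing with finite approximations and promises of later inequalities goes back to Hechler [3]. Interchanging two isomorphic names to rule out long chains is Kunen's argument for the Cohen model [4]. Lemma 4 is an analogue of Farah's theorem on embedding partial orders into $\omega^\omega$ without adding long chains [1], and paths through the blocks of a $\Delta$-system are used in a similar way in [2]. Lemma 3 is a finite directed form of McShane's extension argument [6]. No result of these papers is assumed.

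Beyond basic forcing, we use only the $\Delta$-system lemma [5, Theorem II.1.6], in the following two cases. Given a sequence of $\aleph_1$ finite sets, or of $(2^{\aleph_0})^+$ countable sets, there are a set $R$ and a subsequence of the same length in which any two terms intersect exactly in $R$.

## 2. The theory

A *chain of length $\lambda$* is a sequence $\langle g_\xi:\xi<\lambda\rangle$ in $\mathbb R^\omega$ such that, whenever $\xi<\eta$, we have $g_\xi(j)<g_\eta(j)$ for all sufficiently large $j$.

Let $D=\mathbb Q\cap[0,1]$. An *approximate chain of length $\lambda$* is a function $x:\lambda\times\omega\to D$ such that, whenever $\alpha<\beta<\lambda$:

- **(A)** for every rational $\varepsilon>0$, we have $x(\alpha,i)\le x(\beta,i)+\varepsilon$ for all sufficiently large $i$;
- **(B)** $x(\alpha,i)=0$ and $x(\beta,i)=1$ for arbitrarily large $i$.

**Proposition 1.** *Let $1\le k\le n<\omega$. Suppose there is an approximate chain of length $\omega_k$ but no chain of length $\omega_k$. Then there is a sentence $\sigma$ which has an $(\aleph_n,\aleph_0)$-model, and in all of whose $(\aleph_n,\aleph_0)$-models $P$ is an Archimedean ordered field. Consequently $(\aleph_n,\aleph_0)$ is not $\aleph_0$-compact.*

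*Proof.* The vocabulary consists of a binary relation $\prec$, unary predicates $U_0=P,U_1,\dots,U_n$, binary functions $H$ and $X$, and the symbols $+,\cdot,<,0,1$. The sentence $\sigma$ says:

1. $\prec$ is a linear order, $U_0\subseteq\dots\subseteq U_n$ are initial segments, $U_n$ is the universe, and $P$ has no $\prec$-last element.
2. For each $l<n$: if $b\prec a\in U_{l+1}$, then $b=H(a,c)$ for some $c\in U_l$.
3. $(P,+,\cdot,<,0,1)$ is an ordered field.
4. $X$ maps $U_k\times P$ into the unit interval of this field, and satisfies (A) and (B) for all $\alpha\prec\beta$ in $U_k$. Here $\varepsilon$ ranges over all positive elements of the field, and $i$ ranges over $(P,\prec)$.

To get a model, take $\omega_n$ with its usual order as $\prec$, and put $U_l=\omega_l$. Let $H(a,\cdot)$ map $|a|$ onto $a$. Put a copy of the ordered field $\mathbb Q$ on $P=\omega$, and let $X$ be given by the approximate chain.

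Now consider any $(\aleph_n,\aleph_0)$-model of $\sigma$. We first find a long increasing sequence in it. Suppose that $\mu$ is infinite and that $L$ is a linear order of size greater than $\mu$ whose elements each have at most $\mu$ predecessors. Every subset of size at most $\mu$ has a strict upper bound, so $L$ contains an increasing $\mu^+$-sequence. This sequence must be cofinal, so $|L|=\mu^+$. By clause 2, it follows that $|U_{l+1}|\le|U_l|^+$. Since $|U_0|=\aleph_0$ and $|U_n|=\aleph_n$, we get $|U_l|=\aleph_l$ for all $l\le n$. Hence $U_k$ contains a $\prec$-increasing sequence $\langle a_\xi:\xi<\omega_k\rangle$.

Suppose that the field is not Archimedean, and let $e$ be a positive infinitesimal. For $c$ in the unit interval of the field, let
$$\operatorname{st}(c)=\sup\{r\in\mathbb Q:r\le c\}\in\mathbb R.$$
Then $c\le c'+e$ implies $\operatorname{st}(c)\le\operatorname{st}(c')$. As $P$ is countable, we can choose an increasing cofinal sequence $\langle i_j:j<\omega\rangle$ in $(P,\prec)$, and positive reals $w_i$ ($i\in P$) with finite sum. Put
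$$g_\xi(j)=\sum_{i\in P,\ i\succeq i_j}w_i\operatorname{st}\bigl(X(a_\xi,i)\bigr).$$

Let $\xi<\eta$. By (A) with $\varepsilon=e$, for all large $j$ each term of $g_\xi(j)$ is at most the corresponding term of $g_\eta(j)$. By (B), at least one of these inequalities is strict. So $\langle g_\xi:\xi<\omega_k\rangle$ is a chain, contrary to the hypothesis. Thus the field is Archimedean.

Finally, with a new constant $e$, the theory
$$\{\sigma,\ P(e)\}\cup\{0<e<1/m: 1\le m<\omega\}$$
has no $(\aleph_n,\aleph_0)$-model, although each of its finite subsets has one. ∎

## 3. The forcing

Fix an infinite cardinal $\chi=\chi^{\aleph_0}$. A *point* is a function $x:\chi\times\omega\to D$ in the ground model. A *promise* is a triple $(\alpha,\beta,\varepsilon)$, where $\alpha<\beta<\chi$ and $\varepsilon$ is a positive rational. We call $\alpha,\beta$ its *ends* and $\varepsilon$ its *tolerance*.

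A *condition* is a quadruple $p=(u_p,h_p,f_p,E_p)$, where

- $u_p\subseteq\chi$ is finite, $h_p<\omega$, and $f_p:u_p\times h_p\to D$;
- $E_p$ is a finite set of promises with ends in $u_p$.

Let $[p]$ be the set of points $x\supseteq f_p$ such that
$$x(\alpha,i)\le x(\beta,i)+\varepsilon\qquad\text{for all }(\alpha,\beta,\varepsilon)\in E_p\text{ and }i\ge h_p.$$
This set is nonempty, since we can extend $f_p$ by zeros. We say that $q$ *extends* $p$, and write $q\le p$, if $[q]\subseteq[p]$. This defines a preorder $\mathbb P$ of size $\chi$.

Extensions are built as follows.

> **(∗)** Let $x\in[p_1]\cap\dots\cap[p_t]$. Let $q=(u,h,x{\restriction}(u\times h),E)$ be a condition such that $u\supseteq u_{p_l}$, $h\ge h_{p_l}$ and $E\supseteq E_{p_l}$ for all $l$. Then $q$ extends every $p_l$.

Indeed, a point of $[q]$ meets the requirements of $p_l$ at $i<h$ because it agrees with $x$ on $u\times h$. It meets them at $i\ge h$ because $E\supseteq E_{p_l}$. In particular, finitely many conditions have a common extension if and only if they have a common point.

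**Lemma 2.** *Among any $\aleph_1$ conditions, uncountably many have a common point. Hence $\mathbb P$ is ccc. It adds an approximate chain of length $\chi$ and forces $2^{\aleph_0}=\chi$.*

*Proof.* Pass to uncountably many conditions such that $h_p$ is constant, the sets $u_p$ form a $\Delta$-system, and the functions $f_p$ agree over the root. The union of these functions, extended by zeros, is a common point.

Let $G$ be generic and put $x_G=\bigcup_{p\in G}f_p$. By (∗) and genericity, $x_G$ is a function on $\chi\times\omega$, and every promise $(\alpha,\beta,\varepsilon)$ belongs to $E_p$ for some $p\in G$. Given such a $p$ and $i\ge h_p$, choose $q\in G$ with $(\alpha,i),(\beta,i)\in\operatorname{dom}f_q$. A common point of $p$ and $q$ agrees with $x_G$ at these two places. Hence $x_G(\alpha,i)\le x_G(\beta,i)+\varepsilon$, which proves (A).

For (B), fix $\alpha<\beta$ and any condition $p$. Extend $f_p$ to a point by giving each remaining $(\gamma,i)$ the value $0$ if $\gamma\le\alpha$ and the value $1$ otherwise. This point lies in $[p]$. By (∗), for any $i\ge h_p$ some extension of $p$ forces $x_G(\alpha,i)=0$ and $x_G(\beta,i)=1$. So (B) holds by genericity.

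The $\chi$ sequences $x_G(\alpha,\cdot)$ are distinct by (B), and there are at most $\chi^{\aleph_0}=\chi$ nice names for subsets of $\omega$. Hence $2^{\aleph_0}=\chi$ in $V[G]$. ∎

Next we restrict conditions to a set $Y\subseteq\chi$. A *path* of $p$ is a nonempty sequence of promises in $E_p$ of the form
$$(\gamma_0,\gamma_1,\varepsilon_1),\ (\gamma_1,\gamma_2,\varepsilon_2),\ \dots,\ (\gamma_{l-1},\gamma_l,\varepsilon_l).$$
There are only finitely many paths, since the vertices $\gamma_0,\dots,\gamma_l$ increase. Define
$$p|Y=\bigl(u_p\cap Y,\ h_p,\ f_p{\restriction}((u_p\cap Y)\times h_p),\ E'\bigr),$$
where $E'$ consists of the promises $(\gamma_0,\gamma_l,\varepsilon_1+\dots+\varepsilon_l)$ obtained from paths with $\gamma_0,\gamma_l\in Y$ and $\gamma_1,\dots,\gamma_{l-1}\notin Y$.

**Lemma 3.** *We have $p\le p|Y$, and every $y\in[p|Y]$ agrees on $Y\times\omega$ with some $x\in[p]$.*

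*Proof.* For the first assertion, add up the inequalities along a path.

For the second, let $x$ agree with $y$ outside $(u_p\setminus Y)\times\omega$, and with $f_p$ on $(u_p\setminus Y)\times h_p$. Fix $i\ge h_p$. For $\gamma\in u_p\setminus Y$, in increasing order, choose the least value allowed:
$$x(\gamma,i)=\max\bigl(\{0\}\cup\{x(\alpha,i)-\varepsilon:(\alpha,\gamma,\varepsilon)\in E_p\}\bigr)\in D.$$
This satisfies every promise whose upper end is outside $Y$.

Consider $(\gamma,\beta,\varepsilon)\in E_p$ with $\beta\in Y$. If $\gamma\in Y$, this promise belongs to $E'$ and so is satisfied. If $x(\gamma,i)=0$, it is satisfied trivially. Otherwise, follow backwards from $\gamma$ the promises at which the maxima are attained. The values stay positive and the vertices decrease, so we reach a first vertex $\alpha\in Y$. Then $x(\gamma,i)=y(\alpha,i)-\delta$, where $\delta$ is the sum of the tolerances traversed. Since $(\alpha,\beta,\delta+\varepsilon)\in E'$, we get
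$$x(\gamma,i)=y(\alpha,i)-\delta\le y(\beta,i)+\varepsilon=x(\beta,i)+\varepsilon.\qquad∎$$

## 4. The forcing adds no long chain

We want to reverse an inequality between two isomorphic names by interchanging their supports. The only obstacle is a promise joining the two supports. To remove it, we derive the inequality through so many intermediate names that the tolerances add up to at least $1$. A promise with such a tolerance says nothing.

**Lemma 4.** *Let $\lambda=(2^{\aleph_0})^+$, computed in the ground model. Then $\mathbb P$ forces that there is no chain of length $\lambda$.*

*Proof.* Suppose that $p^*$ forces $\langle\dot g_\xi:\xi<\lambda\rangle$ to be a chain, where each $\dot g_\xi$ is a name for an element of $\mathbb R^\omega$. Write $g\le_m g'$ if $g(j)\le g'(j)$ for all $j\ge m$.

**Step 1: isomorphic names.** For $\xi<\lambda$, $j<\omega$ and $r\in\mathbb Q$, choose a maximal antichain $A^+_{\xi jr}\cup A^-_{\xi jr}$ such that the members of $A^+_{\xi jr}$ force $\dot g_\xi(j)>r$ and the members of $A^-_{\xi jr}$ force $\dot g_\xi(j)\le r$. By ccc, there is a countable set $N_\xi\subseteq\chi$ that includes $u_{p^*}$ and includes $u_a$ for every $a$ in the antichains chosen for $\xi$.

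Thin out to $\lambda$ indices for which the sets $N_\xi$ form a $\Delta$-system with root $R$. Collapse each $N_\xi$ onto its order type. There are at most $2^{\aleph_0}$ possibilities for this order type together with the images of $R$ and of $\langle A^\pm_{\xi jr}:j<\omega,\ r\in\mathbb Q\rangle$. Thinning out again and renumbering in increasing order, we may assume that for all $\xi,\eta$ there is an order isomorphism $N_\xi\to N_\eta$ which fixes $R$ pointwise and carries each $A^\pm_{\xi jr}$ onto $A^\pm_{\eta jr}$.

The *blocks* $B_\xi=N_\xi\setminus R$ are pairwise disjoint, and $u_{p^*}\subseteq R$.

**Step 2: links.** For $\xi\ne\eta$ and $m<\omega$, put
$$W(\xi,\eta,m)=[p^*]\setminus\bigcup\bigl\{[a]\cap[b]: j\ge m,\ r\in\mathbb Q,\ a\in A^+_{\xi jr},\ b\in A^-_{\eta jr}\bigr\}.$$
A condition $p$ fails to force $\dot g_\xi\le_m\dot g_\eta$ exactly when some extension of $p$ forces $\dot g_\xi(j)>r\ge\dot g_\eta(j)$ for some particular $j\ge m$ and $r\in\mathbb Q$. This happens exactly when $p,a,b$ have a common extension, or equivalently a common point, for one of the displayed pairs $a,b$. Thus
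$$[p]\subseteq W(\xi,\eta,m)\iff p\le p^*\ \text{ and }\ p\Vdash\dot g_\xi\le_m\dot g_\eta.\tag{1}$$

Call $p$ a *link from $\xi$ to $\eta$* if $u_p\subseteq N_\xi\cup N_\eta$ and $[p]\subseteq W(\xi,\eta,m)$ for some $m$. Whether a point belongs to $W(\xi,\eta,m)$ depends only on its restriction to $(N_\xi\cup N_\eta)\times\omega$. So (1) and Lemma 3 give:
$$\text{if }q\le p^*\text{ and }q\Vdash\dot g_\xi\le_m\dot g_\eta,\text{ then }q|(N_\xi\cup N_\eta)\text{ is a link from }\xi\text{ to }\eta.\tag{2}$$
If $\xi<\eta$, every condition below $p^*$ has an extension $q$ as in (2), for some $m$. It is therefore compatible with a link from $\xi$ to $\eta$.

**Step 3: a link with no promise between its blocks.** For each $\zeta<\omega_1$, choose a link from $2\zeta$ to $2\zeta+1$. There is an integer $t\ge1$ such that, in uncountably many of these links, every tolerance is at least $1/t$. By Lemma 2, some $t$ of the latter links have a common extension.

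Keep only the $2t$ indices involved, and renumber them in increasing order as $0,1,\dots,z$, where $z=2t-1$. We now have a link $q_l$ from $l$ to $l+1$ for each even $l<z$. Starting from their common extension, apply the last sentence of Step 2 successively to the odd $l<z$. This gives links $q_l$ from $l$ to $l+1$ for odd $l$ as well, such that $q_0,\dots,q_{z-1}$ have a common extension. By (∗), they have a common extension $q$ with
$$u_q=\bigcup_{l<z}u_{q_l},\qquad E_q=\bigcup_{l<z}E_{q_l}.$$
For large enough $m$, the condition $q$ forces $\dot g_0\le_m\dot g_1\le_m\dots\le_m\dot g_z$. By (2), $s=q|(N_0\cup N_z)$ is a link from $0$ to $z$.

Consider a promise of $s$ with one end in $B_0$ and the other in $B_z$, in either order. It comes from a path of $q$ whose inner vertices lie outside $N_0\cup N_z$. This path avoids $R$, so all its vertices lie in $B_0\cup\dots\cup B_z$. A promise of $q$ that joins two different blocks must join $B_l$ and $B_{l+1}$ for some $l$, and must then belong to $E_{q_l}$. The path therefore makes such a crossing for every $l<z$. For each of the $t$ even values of $l$, the crossing has tolerance at least $1/t$. Hence our promise of $s$ has tolerance at least $1$.

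Points take values in $[0,1]$, so deleting all such promises does not change $[s]$. We may therefore assume that each promise of $s$ has both ends in $N_0$ or both ends in $N_z$.

**Step 4: the interchange.** Let $\pi$ be the permutation of $\chi$ that acts as the order isomorphism $N_0\to N_z$ on $N_0$, as its inverse on $N_z$, and as the identity elsewhere. It is well defined because the isomorphism fixes $R$. It acts on points by $(\pi x)(\pi\alpha,i)=x(\alpha,i)$.

Since $\pi$ is increasing on $N_0$ and on $N_z$, it preserves the order of the ends of each promise of $s$. So renaming the ordinals in $s$ by $\pi$ gives a condition $\pi s$, and $[\pi s]=\pi[s]$. In the same way, $\pi$ fixes $p^*$ and interchanges $A^\pm_{0jr}$ with $A^\pm_{zjr}$. Thus, for some $m$,
$$[\pi s]=\pi[s]\subseteq\pi W(0,z,m)=W(z,0,m).$$
By (1), $\pi s$ extends $p^*$ and forces $\dot g_z\le_m\dot g_0$. But $p^*$ forces $\dot g_0(j)<\dot g_z(j)$ for all large $j$, a contradiction. ∎

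## 5. Conclusion

**Proof of the Theorem.** By Lemma 2, $\mathbb P$ is ccc and so preserves cardinals. In the extension, $2^{\aleph_0}=\chi$, and there is an approximate chain of length $\chi$, hence one of length $\omega_k$. Since $(2^{\aleph_0})^+\le\aleph_k$ in the ground model, Lemma 4 shows that the extension has no chain of length $\omega_k$. Now apply Proposition 1 in the extension, for each $n\ge k$. ∎

**Corollary 5.** *In this extension, for $k\le n<\omega$, the set of first-order sentences true in all $(\aleph_n,\aleph_0)$-models is not arithmetical. In particular, it is not recursively enumerable.*

*Proof.* Add a unary predicate $Z$. Let $\sigma'$ say that $\sigma$ holds and that $Z$ is a set of nonnegative elements of the field which contains $0$, is closed under adding $1$, and has no two distinct elements at distance less than $1$. By Proposition 1, $\sigma'$ has an $(\aleph_n,\aleph_0)$-model, and $Z=\mathbb N$ in every such model. Hence a sentence $\varphi$ of arithmetic is true if and only if $\sigma'\to\varphi^Z$ holds in all $(\aleph_n,\aleph_0)$-models, where $\varphi^Z$ is the relativization of $\varphi$ to $Z$. By Tarski's theorem, the set of true sentences of arithmetic is not arithmetical. ∎
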